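\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Rate-Distortion-Perception Tradeoff\\ Beyond Gaussian Reconstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rate-distortion-perception (RDP) function of a Gaussian source is known when perception is measured by the Wasserstein-2 distance or by one direction of the Kullback-Leibler (KL) divergence. For other standard measures, the available formulas are upper bounds obtained from jointly Gaussian reconstructions. We determine exactly when these bounds are tight. Among analytic $f$-divergences, only multiples of that KL divergence make Gaussian reconstructions optimal. For all the others, and for total variation and the geometric Jensen-Shannon divergence, the bound is loose in every dimension, except at perfect perception and where it equals the classical rate-distortion function. We then find the true RDP function to first order in the distortion, for every source with finite variance and Lipschitz score. The excess over the Shannon lower bound is given by the squared distance from the score to a convex set determined by the perception measure. Closed forms follow for all such sources under the Wasserstein-2 distance, for scalar sources under the Wasserstein-1 distance, and for Gaussian sources under smooth $f$-divergences and, in one dimension, total variation. In the last case, Gaussian reconstructions can overstate the rate needed for realism by an arbitrarily large factor.
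\end{abstract}

\section{Introduction}

The rate-distortion-perception (RDP) function of Blau and Michaeli \cite{BM} is the least rate at which a source can be described when the reconstruction must be close to it in two senses: sample by sample, through a distortion measure, and in distribution, through a perception measure. Its operational meaning is established in \cite{TW,Chen}. The perception measure is a modeling choice, and total variation, Wasserstein distances and various $f$-divergences are all in use; see \cite{CK,SSKsurvey} for recent surveys.

Few RDP functions have been evaluated. For continuous sources under squared error, the main examples are Gaussian. The scalar case with the Wasserstein-2 distance is solved in \cite{Zhang}. The vector case is solved in \cite{Qian}, both for that distance and for the KL divergence of the reconstruction from the source. These solutions replace an arbitrary reconstruction by a jointly Gaussian one with the same second moments. Serra, Stavrou and Kountouris \cite{SSK} optimize over jointly Gaussian reconstructions for the opposite KL divergence, the squared Hellinger distance and the geometric Jensen-Shannon divergence. They remark that Gaussian laws need not be the minimizers for these measures, and present their formulas as upper bounds. To our knowledge, it has not been determined where these bounds are tight, or what replaces them. Other related works include numerical methods for $f$-divergences \cite{SSKf} and for continuous sources at perfect perception \cite{SSKcopula}. Known bounds are shown to be loose in \cite{Xie}, but in the different setting of limited common randomness.

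This paper first settles the question of tightness for Gaussian sources of any dimension. We construct a perturbation of a jointly Gaussian pair that preserves all second moments and changes the rate only at second order. It improves the perception loss at first order unless the derivative of that loss is a quadratic polynomial, and this condition singles out the KL divergence. In particular, the three upper bounds of \cite{SSK} are strictly loose at every positive perception level at which they exceed the classical rate-distortion function.

We then evaluate the RDP function at low distortion without assuming that either the source or the reconstruction is Gaussian. The leading term is the Shannon lower bound \cite{LZ}. Perception enters in the next term, which is linear in the distortion, and we identify its coefficient for total variation, the Wasserstein-1 and Wasserstein-2 distances, and all smooth $f$-divergences. At perfect perception the coefficient is one eighth of the Fisher information. For Gaussian sources this endpoint is \cite[Prop.~4]{Qian}. For other sources it is the counterpart of the known small-noise expansion of entropic optimal transport \cite{CT,Chizat}, where the Langevin coupling used below is also known to be nearly optimal \cite{AHMP}. What is new is the tradeoff away from this endpoint, where the reconstruction law must itself be optimized. We do not obtain a closed form at a fixed distortion.

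Section~\ref{sec:model} sets up the problem, and Section~\ref{sec:bench} recalls two benchmarks. Section~\ref{sec:main} states the two theorems and evaluates the second for each perception measure. Proofs are given in the appendices.

Notation: Logarithms are natural. We write $h(\cdot)$, $I(\cdot;\cdot)$ and $D(\cdot\|\cdot)$ for differential entropy, mutual information and KL divergence, and $x_+=\max\{x,0\}$. The density of $\mathcal N(0,tI_L)$ is $g_t$, and $\gamma$ is the standard normal density on $\RR$. A function written without argument inside an expectation is evaluated at the source $X$.

\section{System Model and Preliminaries}\label{sec:model}

The source $X\in\RR^L$ has law $\mu$ and density $p$. The reconstruction $\hat X\in\RR^L$ has law $\nu$, and $\phi(\mu,\nu)$ is the perception measure.

\begin{definition}[RDP Function]
For $D>0$ and $P\ge0$,
\begin{equation}\label{eq:rdp}
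R(D,P)=\inf\big\{I(X;\hat X):\ \E\|X-\hat X\|^2\le D,\ \phi(\mu,\nu)\le P\big\}.
\end{equation}
If $X$ is Gaussian, $R_G(D,P)$ is the same infimum restricted to jointly Gaussian pairs $(X,\hat X)$.
\end{definition}

With unlimited common randomness and a per-letter perception constraint, $R(D,P)$ is the least achievable rate for i.i.d.\ copies of $X$ \cite{TW}. The classical rate-distortion function is $R(D,\infty)$, and
\begin{equation}\label{eq:sandwich}
R(D,\infty)\le R(D,P)\le R_G(D,P).
\end{equation}

Let $f:(0,\infty)\to\RR$ be convex with $f(1)=0$, and write $\nu=r\mu+\nu^\perp$ with $\nu^\perp$ singular to $\mu$. The $f$-divergence is
\begin{equation}
D_f(\nu\|\mu)=\int f(r)\,d\mu+f'(\infty)\,\nu^\perp(\RR^L).
\end{equation}
It is weakly lower semicontinuous. Its largest value is $f(0)+f'(\infty)$, attained whenever $\nu\perp\mu$ \cite[Ch.~7]{PW}. The choices $r\log r$, $-\log r$, $\frac12(\sqrt r-1)^2$ and $\frac12|r-1|$ give $D(\nu\|\mu)$, $D(\mu\|\nu)$, the squared Hellinger distance and total variation.

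If $\nu$ has density $q$, let $Z=\int\sqrt{pq}$ and let $m$ have density $\sqrt{pq}/Z$. The geometric Jensen-Shannon divergence is
\begin{equation}\label{eq:gjs}
\tfrac12D(\mu\|m)+\tfrac12D(\nu\|m)=\tfrac14D(\mu\|\nu)+\tfrac14D(\nu\|\mu)+\log Z,
\end{equation}
and it is infinite if $\nu$ has no density. The Wasserstein distances of orders one and two are denoted by $W_1$ and $W_2$.

\section{Gaussian Replacement and the Shannon Lower Bound}\label{sec:bench}

The first benchmark describes the known cases of equality on the right of \eqref{eq:sandwich}.

\begin{proposition}[{\cite[Th.~2]{Qian}}]\label{prop:known}
If $X\sim\mathcal N(0,\Sigma)$ and $\phi$ is $D(\nu\|\mu)$ or $W_2$, then $R(D,P)=R_G(D,P)$ for all $(D,P)$.
\end{proposition}

The second benchmark applies to any source. For every conditional density $k(x|y)$, nonnegativity of the KL divergence gives
\begin{equation}\label{eq:var}
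I(X;\hat X)\ge \E\log\frac{k(X|\hat X)}{p(X)}
\end{equation}
whenever the right side is defined. Write $t=D/L$ for the distortion per component. Taking $k(x|y)=g_t(x-y)$ yields the Shannon lower bound
\begin{equation}
R(Lt,P)\ge S(t):=h(X)-\frac L2\log(2\pi e t).
\end{equation}
For a nondegenerate Gaussian source, $R(Lt,\infty)=S(t)$ when $t$ is small. The difference $R(Lt,P)-S(t)$ is then exactly the extra rate needed for realism.

\section{Rate-Distortion-Perception Function}\label{sec:main}

\subsection{Suboptimality of Gaussian Reconstruction}

Call $f$ \emph{locally KL} if, for some constants $a,b,c$, we have $f(r)=c\,r\log r+ar+b$ on a neighborhood of $r=1$.

\begin{theorem}\label{thm:gauss}
Let $X\sim\mathcal N(0,\Sigma)$ with $\Sigma\succ0$, and let $D>0$. Let $\phi$ be an $f$-divergence with $f$ not locally KL, or the geometric Jensen-Shannon divergence. Then
\begin{equation}
R(D,P)=R_G(D,P)\quad\text{if and only if}\quad P=0\ \text{ or }\ R_G(D,P)=R(D,\infty).
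\end{equation}
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:gauss}.\end{IEEEproof}

An analytic $f$ that is locally KL has that form on all of $(0,\infty)$, so $D_f(\nu\|\mu)=cD(\nu\|\mu)$. Proposition~\ref{prop:known} and Theorem~\ref{thm:gauss} therefore classify all analytic $f$-divergences. The suboptimal side contains $D(\mu\|\nu)$, the Hellinger, $\chi^2$ and Jensen-Shannon divergences, and all $\alpha$-divergences other than $D(\nu\|\mu)$. The theorem also covers total variation.

\subsection{RDP Function at Low Distortion}

We now allow general sources. Assume that $p$ is positive and continuously differentiable, that the score $s=\nabla\log p$ is Lipschitz, and that $\E\|X\|^2<\infty$. Then $h(X)$ and the Fisher information $J=\E\|s\|^2$ are finite. Nondegenerate Gaussian laws, and their convolutions with compactly supported laws, satisfy these conditions.

Call $f$ \emph{smooth} if it is twice continuously differentiable near $1$ and $f''(1)>0$. From now on, $\phi$ is one of the following four measures, each paired with a norm $N$ on test functions $\psi\in C_c^\infty(\RR^L)$:
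\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l}
$\phi(\mu,\nu)$ & $N(\psi)$\\ \hline
total variation & $2\sup|\psi|$\\
$W_1$ & $\sup\|\nabla\psi\|$\\
$W_2$ & $(\E\|\nabla\psi\|^2)^{1/2}$\\
$\big(2D_f(\nu\|\mu)/f''(1)\big)^{1/2}$, $f$ smooth & $(\E\psi^2)^{1/2}$
\end{tabular}
\end{center}
The square root in the last row only relabels the perception level. For a vector field $u\in L^2(\mu;\RR^L)$, define
\begin{equation}
\|u\|_*=\sup\big\{\E\ip{\nabla\psi}{u}:\ \psi\in C_c^\infty,\ N(\psi)\le1\big\}.
\end{equation}
Informally, $\|u\|_*$ is the speed at which the perception loss grows when $\mu$ is moved along $u$.

\begin{theorem}\label{thm:main}
For every $\kappa\ge0$, as $t\to0$,
\begin{equation}\label{eq:main}
R(Lt,\kappa t)=h(X)-\frac L2\log(2\pi e t)+t\,C(\kappa)+o(t),
\end{equation}
where
\begin{equation}\label{eq:C}
C(\kappa)=\min\Big\{\tfrac12\,\E\big\|\tfrac12s-u\big\|^2:\ u\in L^2(\mu;\RR^L),\ \|u\|_*\le\kappa\Big\}.
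\end{equation}
In particular, $C(0)=J/8$ for all four measures.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:main}.\end{IEEEproof}

The optimal test channel has two stages. The first runs a Langevin diffusion started at $X$ for a time close to $t$, which adds noise without changing the law $\mu$. The second applies the map $y\mapsto y+tu(y)$, which removes some distortion at the expense of realism. The unconstrained choice $u=s/2$ meets the Shannon lower bound to first order. Under the constraint, $u$ is the projection of $s/2$ onto the ball $\{\|u\|_*\le\kappa\}$.

\subsection{Wasserstein Distances as Perception Measure}

\begin{corollary}\label{cor:w2}
If $\phi=W_2$, then for every source as above,
\begin{equation}
C(\kappa)=\frac12\Big(\frac{\sqrt J}{2}-\kappa\Big)_+^2 .
\end{equation}
\end{corollary}

\begin{corollary}\label{cor:w1}
Let $\phi=W_1$ and $L=1$. If $0<\kappa<\E|s|/2$, then
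\begin{equation}
C(\kappa)=\tfrac12\,\E\min\{|s|/2,\beta\}^2,\qquad\text{where $\beta>0$ solves}\quad \E\,(|s|/2-\beta)_+=\kappa .
\end{equation}
If $\kappa\ge\E|s|/2$, then $C(\kappa)=0$.
\end{corollary}
\begin{IEEEproof}See Appendices~\ref{app:main}-C and~\ref{app:cor}-A, respectively.\end{IEEEproof}

Under $W_2$, the source enters \eqref{eq:main} only through its entropy and its Fisher information, and the optimal $u$ is a multiple of the score. Under $W_1$, the score is soft-thresholded, so the second stage acts only where $\log p$ is steep.

\subsection{Smooth $f$-Divergences as Perception Measure}

By Theorem~\ref{thm:main}, all smooth $f$-divergences share the same coefficient after normalization. For Gaussian sources it is determined by one parameter common to all eigendirections.

\begin{corollary}\label{cor:f}
Let $X\sim\mathcal N(0,\Sigma)$, where $\Sigma$ has eigenvalues $\lambda_1,\dots,\lambda_L>0$, and let $f$ be smooth. If $0<\kappa^2<\frac12\sum_\ell\lambda_\ell^{-2}$, then
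\begin{equation}
C(\kappa)=\frac18\sum_{\ell=1}^L\frac{\beta^2}{\lambda_\ell(\lambda_\ell+\beta)^2},\qquad\text{where $\beta>0$ solves}\quad \frac12\sum_{\ell=1}^L\frac1{(\lambda_\ell+\beta)^2}=\kappa^2 .
\end{equation}
For larger $\kappa$, $C(\kappa)=0$.
\end{corollary}
\begin{IEEEproof}See Appendix~\ref{app:cor}-B.\end{IEEEproof}

\subsection{Total Variation as Perception Measure}

For total variation, the loss of Gaussian reconstructions is already visible in the coefficient of $t$.

\begin{corollary}\label{cor:tv}
Let $X\sim\mathcal N(0,\sigma^2)$, let $\phi$ be total variation, and let $c\ge0$. As $D\to0$ with $P=cD/\sigma^2$,
\begin{align}
R(D,P)&=\frac12\log\frac{\sigma^2}{D}+\frac{D}{8\sigma^2}\int_{\RR}\frac{(|x|\gamma(x)-c)_+^2}{\gamma(x)}\,dx+o(D),\label{eq:tv}\\
R_G(D,P)&=\frac12\log\frac{\sigma^2}{D}+\frac{D}{8\sigma^2}\Big(1-\frac{c}{\gamma(1)}\Big)_+^2+o(D).\label{eq:tvG}
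\end{align}
For $0<c<\gamma(1)$, the coefficient of $D$ in \eqref{eq:tv} is strictly smaller than that in \eqref{eq:tvG}. Their ratio tends to zero as $c\uparrow\gamma(1)$.
\end{corollary}
\begin{IEEEproof}See Appendix~\ref{app:cor}-C.\end{IEEEproof}

To first order, the optimal reconstruction density equals the source density on two bands around $\pm\sigma$. Outside these bands it equals the classical rate-distortion output. The bands widen as $c$ decreases, and fill the line in the limit $c\to0$.

\section{Conclusions}

The optimality of Gaussian reconstructions is a special property of $D(\nu\|\mu)$ among analytic $f$-divergences. For the others, and for total variation, the Gaussian formulas are strict upper bounds outside the two extreme regimes of Theorem~\ref{thm:gauss}. At low distortion, the RDP function of a smooth source is governed by a projection of its score, which is explicit for the usual perception measures. Evaluating the RDP function at a fixed distortion in the non-Gaussian cases remains open.

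\appendices

\section{Proof of Theorem~\ref{thm:gauss}}\label{app:gauss}

If $R_G(D,P)=R(D,\infty)$, equality follows from \eqref{eq:sandwich}. If $P=0$, the constraint says $\nu=\mu$; for an $f$-divergence this holds because $f$ is not affine near $1$. Equality then follows from Proposition~\ref{prop:known}. For the rest of the proof, assume that $P>0$ and $R_G(D,P)>R(D,\infty)$.

\subsection{The Best Gaussian Pair}

The pair $\hat X=\rho X+\sqrt{1-\rho^2}X'$, with $X'$ an independent copy of $X$ and $\rho<1$ close to $1$, is feasible. Thus $R_G(D,P)<\infty$.

The distortion constraint confines the mean and covariance of a Gaussian pair to a compact set. Both $I$ and $\phi$ are lower semicontinuous on this set. For \eqref{eq:gjs}, note that it is continuous at nondegenerate $\nu$, and that $D(\mu\|m)\to\infty$ as $\nu$ degenerates. Hence some Gaussian pair attains $R_G(D,P)$.

Its law $\nu$ is nondegenerate. Otherwise $\nu\perp\mu$, so $\phi(\mu,\nu)$ takes its largest value and the perception constraint is vacuous. The classical Gaussian test channel would then be feasible, contrary to assumption. Since $I(X;\hat X)<\infty$, the pair has a positive Gaussian density $\pi(x,y)$, with marginals $p$ and $q$. Define
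\[
\iota(x,y)=\log\frac{\pi(x,y)}{p(x)q(y)},\qquad d(x,y)=\|x-y\|^2 .
\]
Both are polynomials of degree at most two.

Let $\mathcal H$ be the space of bounded, compactly supported functions $\eta(x,y)$ with $\int\eta(x,y)\,dy=0$ for all $x$. For $\eta\in\mathcal H$ and small $\epsilon$, the function $\pi+\epsilon\eta$ is a probability density with first marginal $p$. Its mutual information and distortion are
\begin{equation}\label{eq:pert}
R_G(D,P)+\epsilon\!\int\!\iota\eta+O(\epsilon^2)\qquad\text{and}\qquad \int\! d\,\pi+\epsilon\!\int\! d\,\eta .
\end{equation}

\subsection{A Direction That Lowers the Rate}

We claim that some $\eta_0\in\mathcal H$ has $\int\iota\eta_0<0$ and, if $\int d\,\pi=D$, also $\int d\,\eta_0\le0$.

Suppose not. Since $\mathcal H$ is a linear space, there is $\alpha\ge0$ with $\alpha(D-\int d\,\pi)=0$ such that $\int(\iota+\alpha d)\eta=0$ for all $\eta\in\mathcal H$. Testing with products $\eta(x,y)=a(x)b(y)$ shows that $\iota+\alpha d$ is a function $c(x)$ of $x$ alone. Apply \eqref{eq:var} with $k(x|y)=\pi(x,y)/q(y)$ to any reconstruction $Y$ of distortion at most $D$:
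\[
I(X;Y)\ge\E\,\iota(X,Y)\ge\E\,c(X)-\alpha D=\int\iota\pi=R_G(D,P).
\]
This contradicts $R(D,\infty)<R_G(D,P)$ and proves the claim.

If $\nu=\mu$, the perception loss of $\pi+\epsilon\eta_0$ is $O(\epsilon)$, hence below $P$ for small $\epsilon>0$. By \eqref{eq:pert}, $R(D,P)<R_G(D,P)$. It remains to treat $\nu\ne\mu$.

\subsection{A Direction That Lowers the Perception Loss}

The function $\ell=\log(q/p)$ is now a nonconstant polynomial of degree at most two. It takes both signs, since $p$ and $q$ both integrate to one. For $\eta\in\mathcal H$, the perception loss of $\pi+\epsilon\eta$ is
\begin{equation}\label{eq:dphi}
\phi(\mu,\nu)+\epsilon\iint F(\ell(y))\,\eta(x,y)\,dx\,dy+o(\epsilon).
\end{equation}
For an $f$-divergence, $F(z)=f'_+(e^z)$, where $f'_+$ is the right derivative. This follows by dominated convergence: $f$ is locally Lipschitz and differentiable off a countable set, and the level sets of $\ell$ are null. For \eqref{eq:gjs}, direct differentiation gives
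\[
F(z)=\frac z4-\frac{e^{-z}}4+\frac{e^{-z/2}}{2Z}.
\]

We show that $F\circ\ell$ does not agree almost everywhere with a polynomial $v$ of degree at most two. Suppose that it does. Since $F$ is monotone or continuous, approaching a point from the two sides of its level set shows that $F(\ell(y))=v(y)$ wherever $\nabla\ell(y)\ne0$.
\begin{itemize}
\item If $\ell$ has degree one, then $F$ is a polynomial of degree at most two on $\RR$. If $F$ is monotone, it is therefore affine.
\item If $\ell$ is strictly convex in some direction, take a line in that direction through a point where $\ell<0$. In a suitable affine coordinate $z$ on this line, $\ell=b+z^2$ with $b<0$. The restriction of $v$ is even in $z$, hence affine in $z^2$. So $F$ is affine on $(b,\infty)$.
\item If $\ell$ is strictly concave in some direction, the same argument through a point where $\ell>0$ shows that $F$ is affine on $(-\infty,b)$ for some $b>0$.
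\end{itemize}
For an $f$-divergence, each case makes $f'_+(r)$ affine in $\log r$ near $r=1$, so $f$ is locally KL. For \eqref{eq:gjs}, each case makes $F$ a polynomial on an interval. Both conclusions are false.

Consequently, on some ball $B$, the bounded function $F\circ\ell$ differs from its $L^2(B)$ projection $v_B$ onto polynomials of degree at most two. Let $\rho$ be a bounded, compactly supported probability density, and set
\[
\eta_1(x,y)=\rho(x)\big(v_B(y)-F(\ell(y))\big)\mathbf 1_B(y).
\]
For each $x$, the function $\eta_1(x,\cdot)$ is orthogonal to all polynomials of degree at most two. Thus $\eta_1\in\mathcal H$ and $\int\iota\eta_1=\int d\,\eta_1=0$, while
\[
\iint F(\ell)\,\eta_1=-\int_B(F\circ\ell-v_B)^2<0 .
\]
Take $\eta=\eta_0+M\eta_1$, with $M$ so large that the coefficient of $\epsilon$ in \eqref{eq:dphi} is negative. For small $\epsilon>0$, the law $\pi+\epsilon\eta$ satisfies both constraints. By \eqref{eq:pert}, its rate is below $R_G(D,P)$.\hfill$\blacksquare$

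\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Define
\begin{equation}\label{eq:dual}
C^*(\kappa)=\sup_{\psi\in C_c^\infty}\Big\{\tfrac12\E\ip{\nabla\psi}{s}-\tfrac12\E\|\nabla\psi\|^2-\kappa N(\psi)\Big\},
\end{equation}
which lies in $[0,J/8]$. We prove a converse with coefficient $C^*$, show that $C^*=C$, and then construct matching test channels.

\subsection{Converse}

Fix $\psi\in C_c^\infty$. We first check that, uniformly over all $\nu$ with $\phi(\mu,\nu)\le\kappa t$,
\begin{equation}\label{eq:test}
\int\psi\,d(\nu-\mu)\le\kappa tN(\psi)+o(t).
\end{equation}
This is immediate for total variation and $W_1$. For $W_2$, a Taylor expansion along an optimal coupling bounds the left side by $N(\psi)W_2+O(W_2^2)$.

For a smooth $f$, normalize so that $f'(1)=0$ and $f''(1)=1$. Then $D_f(\nu\|\mu)\le\kappa^2t^2/2$ and $f'(\infty)>0$. The convex conjugate satisfies $f^*(z)=z+z^2/2+o(z^2)$. For fixed $\lambda>0$ and small $t$, Fenchel's inequality gives
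\[
\lambda t\int\psi\,d\nu\le D_f(\nu\|\mu)+\int f^*(\lambda t\psi)\,d\mu .
\]
The left side of \eqref{eq:test} is thus at most $t\big(\kappa^2/(2\lambda)+\lambda N(\psi)^2/2\big)+o(t)$. Taking the infimum over $\lambda$ proves \eqref{eq:test}.

Now let $\hat X$ be feasible for $(Lt,\kappa t)$. Apply \eqref{eq:var} with
\[
k(x|y)=\frac{g_t(x-y)\,e^{\psi(x)}}{(g_t*e^\psi)(y)} .
\]
Since $\E\|X-\hat X\|^2\le Lt$, this gives
\begin{equation}\label{eq:conv}
I(X;\hat X)\ge S(t)+\E\psi(X)-\E\log(g_t*e^\psi)(\hat X).
\end{equation}
The function $e^\psi$ is bounded away from zero and has bounded derivatives of all orders. Hence, uniformly on $\RR^L$,
\[
\log(g_t*e^\psi)=\psi+\frac t2\big(\Delta\psi+\|\nabla\psi\|^2\big)+O(t^2).
\]
The function $\Delta\psi+\|\nabla\psi\|^2$ is Lipschitz, so its means at $\hat X$ and at $X$ differ by $O(\sqrt t)$. Integration by parts gives $\E\Delta\psi=-\E\ip{\nabla\psi}{s}$. Substituting these facts and \eqref{eq:test} into \eqref{eq:conv}, and then optimizing over $\psi$, we obtain
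\begin{equation}\label{eq:liminf}
\liminf_{t\to0}\frac{R(Lt,\kappa t)-S(t)}{t}\ge C^*(\kappa).
\end{equation}

\subsection{Proof of $C^*=C$}

If $\|u\|_*\le\kappa$, then for every $\psi$,
\begin{equation}\label{eq:weak}
\tfrac12\E\|\tfrac12s-u\|^2\ge\E\ip{\nabla\psi}{\tfrac12s-u}-\tfrac12\E\|\nabla\psi\|^2
\ge\tfrac12\E\ip{\nabla\psi}{s}-\tfrac12\E\|\nabla\psi\|^2-\kappa N(\psi).
\end{equation}
So $C\ge C^*$.

Conversely, replace $\psi$ by $\lambda\psi$ in \eqref{eq:dual} and optimize over $\lambda>0$. This shows that
\[
a(\psi):=\tfrac12\E\ip{\nabla\psi}{s}\le\kappa N(\psi)+\sqrt{2C^*}\,(\E\|\nabla\psi\|^2)^{1/2}.
\]
Apply the Hahn-Banach theorem on $C_c^\infty\times C_c^\infty$, extending $a$ from the diagonal. We get $a=a_1+a_2$, where the linear functionals $a_1$ and $a_2$ are dominated by the first and second term on the right, respectively.

By the Riesz theorem, $a_2(\psi)=\E\ip{\nabla\psi}{w}$ for some $w$ with $\E\|w\|^2\le2C^*$. The field $u=s/2-w$ satisfies $\E\ip{\nabla\psi}{u}=a_1(\psi)$, so $\|u\|_*\le\kappa$. Its cost in \eqref{eq:C} is at most $C^*$. Thus $C=C^*$, and the minimum is attained.

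\subsection{The Cases $\kappa=0$ and $\phi=W_2$}

Let $\chi:\RR^L\to[0,1]$ be smooth, equal to $1$ on the unit ball and supported in the ball of radius $2$. Put $\chi_n(x)=\chi(x/n)$. Since $|\log p(x)|\le K(1+\|x\|^2)$ for some $K$, we have
\[
|\log p(x)|\,\|\nabla\chi_n(x)\|\le K'\|x\|\mathbf 1\{\|x\|\ge n\}.
\]
Hence $\nabla(\chi_n\log p)\to s$ in $L^2(\mu)$. After mollification, $s$ is an $L^2(\mu)$ limit of gradients of test functions.

If $\|u\|_*=0$, it follows that $\E\ip su=0$. So $C(0)=J/8$, attained by $u=0$.

For $W_2$, it follows that $\E\ip su\le\kappa\sqrt J$ whenever $\|u\|_*\le\kappa$. By Cauchy-Schwarz,
\[
\tfrac12\E\|\tfrac12s-u\|^2\ge\frac{(\E\ip{s}{\frac12s-u})_+^2}{2J}\ge\frac12\Big(\frac{\sqrt J}2-\kappa\Big)_+^2 .
\]
Equality holds for $u=\min\{1,2\kappa/\sqrt J\}\,s/2$. This field is feasible because $\|u\|_*^2\le\E\|u\|^2\le\kappa^2$. This proves Corollary~\ref{cor:w2}.

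\subsection{Approximation by Regular Fields}

Let $\nu_\tau$ be the law of $X+\tau u(X)$. We claim that for every $\epsilon>0$ there is $u\in C_c^1(\RR^L;\RR^L)$ such that
\begin{equation}\label{eq:regular}
\tfrac12\E\|\tfrac12s-u\|^2\le C(\kappa)+\epsilon,\qquad \phi(\mu,\nu_\tau)\le\kappa'\tau\ \text{ for small }\tau,
\end{equation}
where $\kappa'<\kappa$ if $\kappa>0$, and $\kappa'=0$ if $\kappa=0$.

For $\kappa=0$, take $u=0$. For $W_2$ with $\kappa>0$, slightly shrink the minimizer found above and approximate it in $L^2(\mu)$. Then use $W_2(\mu,\nu_\tau)\le\tau(\E\|u\|^2)^{1/2}$.

For the other three measures, shrink a minimizer so that $\|u\|_*<\kappa$. We modify it in two steps, each of which changes $u$ arbitrarily little in $L^2(\mu)$.

\emph{Truncation.} For $W_1$,
\[
\|\chi_nu\|_*\le\|u\|_*+\E[(1-\chi_n)\|u\|].
\]
For total variation and smooth $f$, use $\chi_n\nabla\psi=\nabla(\chi_n\psi)-\psi\nabla\chi_n$, together with $N(\chi_n\psi)\le N(\psi)$ and $\E\psi^2\le N(\psi)^2$. These give
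\[
\|\chi_nu\|_*\le\|u\|_*+\sup\|\nabla\chi_n\|\,(\E\|u\|^2)^{1/2}.
\]
So we may assume that $u$ has compact support.

\emph{Mollification.} Mollify the flux $j=pu$, and note that $\E\ip{\nabla\psi}{u}=\int\ip{\nabla\psi}{j}\,dx$. For total variation and $W_1$, mollification does not increase $N(\psi)$, so it does not increase $\|u\|_*$. For smooth $f$, the Riesz theorem gives $\|u\|_*^2=\int(\dv j)^2/p$. This quantity converges under mollification, because $p$ is bounded above and below on compact sets. So we may assume that $j\in C_c^\infty$, whence $u=j/p\in C_c^1$, and that $\|u\|_*<\kappa$.

For such a field and small $\tau$, the map $x\mapsto x+\tau u(x)$ is a diffeomorphism that is the identity off a fixed compact set. By change of variables, $\nu_\tau$ has density $p-\tau\dv j+o(\tau)$. The error is uniform and supported in that set. Therefore $\phi(\mu,\nu_\tau)/\tau$ converges to
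\[
\frac12\int|\dv j|,\qquad \sup_{\mathrm{Lip}(\psi)\le1}\int\psi\,\dv j,\qquad \Big(\int\frac{(\dv j)^2}{p}\Big)^{1/2}
\]
for total variation, $W_1$ and smooth $f$, respectively. The second limit uses Kantorovich-Rubinstein duality. Each limit equals $\|u\|_*$, which proves \eqref{eq:regular}.

\subsection{Achievability}

Fix $u$ as in \eqref{eq:regular}. Let $B$ be a standard Brownian motion independent of $X$, and let
\[
dX_\tau=\tfrac12s(X_\tau)\,d\tau+dB_\tau,\qquad X_0=X .
\]
Since $s$ is Lipschitz, the solution is unique, and it is stationary and reversible with marginal $\mu$. Set
\[
\hat X=X_\tau+\tau u(X_\tau),
\]
which has law $\nu_\tau$.

\emph{Rate.} By Girsanov's theorem \cite{Follmer}, the KL divergence of the path law on $[0,\tau]$ from that of $X_0+B$ is $\frac12\E\int_0^\tau\|\frac12s(X_r)\|^2dr=\tau J/8$. By data processing, the law of $(X_0,X_\tau)$ has divergence at most $\tau J/8$ from the density $p(x)g_\tau(y-x)$. Writing $m_\tau=\E\|X_\tau-X_0\|^2$, we obtain
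\begin{equation}\label{eq:rate}
I(X;\hat X)\le I(X_0;X_\tau)\le\frac{\tau J}8+\E\log\frac{g_\tau(X_\tau-X_0)}{p(X_\tau)}
=\frac{\tau J}8+h(X)-\frac L2\log(2\pi\tau)-\frac{m_\tau}{2\tau}.
\end{equation}

\emph{Distortion.} The drift contributes $O(\tau)$ in $L^2$ to $X_\tau-X_0$, so $m_\tau=L\tau+o(\tau)$. By reversibility,
\[
\E\ip{X_\tau-X_0}{u(X_\tau)}=-\E\ip{X_\tau-X_0}{u(X_0)}
=-\frac12\int_0^\tau\E\ip{s(X_r)}{u(X_0)}\,dr=-\frac\tau2\E\ip su+o(\tau).
\]
Hence
\begin{equation}\label{eq:dist}
D_\tau:=\E\|X-\hat X\|^2=m_\tau+\tau^2\big(\E\|u\|^2-\E\ip su\big)+o(\tau^2).
\end{equation}
The function $D_\tau$ is continuous, and $D_\tau/(L\tau)\to1$. So for small $t$ we can choose $\tau$ with $D_\tau=Lt$ and $\tau/t\to1$. By \eqref{eq:regular}, $\hat X$ is then feasible for $(Lt,\kappa t)$.

Finally, combine \eqref{eq:rate}, \eqref{eq:dist} and $1+\log(t/\tau)\le t/\tau$:
\begin{align*}
I(X;\hat X)-S(t)&\le\frac{\tau J}8+\frac L2\Big(1+\log\frac t\tau\Big)-\frac{m_\tau}{2\tau}
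\le\frac{\tau J}8+\frac{D_\tau-m_\tau}{2\tau}\\
&=\frac\tau2\,\E\|\tfrac12s-u\|^2+o(\tau)\le t\,\big(C(\kappa)+\epsilon\big)+o(t).
\end{align*}
Letting $\epsilon\to0$ and using \eqref{eq:liminf} proves \eqref{eq:main}.\hfill$\blacksquare$

\section{Proofs of Corollaries~\ref{cor:w1}--\ref{cor:tv}}\label{app:cor}

\subsection{Wasserstein-1 Distance}

Any function in $C_c^\infty(\RR)$ bounded by $1$ becomes the derivative of a test function after we add a correction that is bounded by $1$ and supported arbitrarily far away. Since $pu$ is integrable, it follows that $\|u\|_*=\E|u|$.

For $\beta\ge0$, the expression $\frac12(s/2-u)^2+\beta|u|$ is minimized pointwise by $u=\operatorname{sgn}(s)(|s|/2-\beta)_+$. If $\beta$ is chosen so that $\E|u|=\kappa$, this field solves \eqref{eq:C}, and $|s/2-u|=\min\{|s|/2,\beta\}$. If $\kappa\ge\E|s|/2$, then $u=s/2$ is feasible.\hfill$\blacksquare$

\subsection{Smooth $f$-Divergences}

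Work in the eigenbasis of $\Sigma$, where $s_\ell=-x_\ell/\lambda_\ell$. For $\beta\ge0$, let $u_\ell=-x_\ell/(2(\lambda_\ell+\beta))$. Then
\[
\xi:=\frac{\dv(pu)}{p}=\sum_{\ell}\frac{x_\ell^2-\lambda_\ell}{2\lambda_\ell(\lambda_\ell+\beta)},\qquad
\|u\|_*^2=\E\xi^2=\frac12\sum_\ell\frac1{(\lambda_\ell+\beta)^2}.
\]
The choice $\beta=0$ gives $u=s/2$, which settles the case of large $\kappa$.

Otherwise, choose $\beta$ so that $\|u\|_*=\kappa$, and let $\psi=-\beta\xi/2$. Then $\nabla\psi=s/2-u$, and $\E\ip{\nabla\psi}{u}=-\E[\psi\xi]=\kappa N(\psi)$. Both inequalities in \eqref{eq:weak} are therefore equalities for this pair. The test functions $\chi_n\psi$ approach the same value in \eqref{eq:dual}, so $u$ is optimal. Its cost is the stated sum.\hfill$\blacksquare$

\subsection{Total Variation}

By scaling, take $\sigma=1$, so that $\kappa=c$. In terms of $j=\gamma u$, problem \eqref{eq:C} is to minimize
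\[
\frac12\int\frac{(j(x)+x\gamma(x)/2)^2}{\gamma(x)}\,dx
\]
over functions $j$ whose variation on $\RR$ is at most $2c$.

The problem is convex and invariant under $j(x)\mapsto-j(-x)$, so we may take $j$ odd. An integrable function of bounded variation vanishes at $\pm\infty$. Hence an odd $j$ has variation at least $4\operatorname{ess\,sup}|j|$, and feasibility forces $|j|\le c/2$. Under this weaker constraint, the pointwise minimizer is
\[
j(x)=-\tfrac12\operatorname{sgn}(x)\min\{|x|\gamma(x),c\}.
\]
The function $x\gamma(x)$ is unimodal on $(0,\infty)$ with maximum $\gamma(1)$. So this $j$ has variation $2\min\{c,\gamma(1)\}$ and is feasible. This proves \eqref{eq:tv}.

For \eqref{eq:tvG}, let $\hat X$ be jointly Gaussian with $X$, with standard deviation $\hat\sigma$. Centering $\hat X$ does not increase the rate or the distortion. Nor does it increase the total variation. Indeed, two centered normal laws attain their total variation on a centered interval, and translating the wider law only lowers its mass there.

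For centered $\hat X$, the total variation increases as $\hat\sigma$ moves away from $1$, and it equals $2\gamma(1)|\hat\sigma-1|(1+o(1))$ as $\hat\sigma\to1$. Also $W_2=|\hat\sigma-1|$. For $c>0$ and any small $\epsilon>0$, the perception constraint therefore lies, for small $D$, between the two constraints
\[
W_2\le\Big(\frac{c}{2\gamma(1)}\pm\epsilon\Big)D .
\]
For $c=0$, it is the constraint $W_2=0$. Proposition~\ref{prop:known} and Corollary~\ref{cor:w2} with $J=1$ now give \eqref{eq:tvG}.

For $0<c<\gamma(1)$, we have
\[
(|x|\gamma(x)-c)_+\le|x|\gamma(x)\Big(1-\frac c{\gamma(1)}\Big),
\]
with strict inequality almost everywhere. Since $\int x^2\gamma=1$, the comparison of coefficients is strict. Moreover, $(|x|\gamma(x)-c)_+\le\gamma(1)-c$, and the support of this function shrinks to $\{\pm1\}$ as $c\uparrow\gamma(1)$. The integral in \eqref{eq:tv} is thus $o\big((\gamma(1)-c)^2\big)$.\hfill$\blacksquare$

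\end{document}
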